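\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\mF{\mathcal{F}}
\def\mH{\mathcal{H}}
\def\mD{\mathcal{D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ord{\operatorname{ord}}

\title[A converse to Gauss's continued fraction]{Product Formulas for Hankel Determinants:\\ a Converse to Gauss's Continued Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel determinants of the Catalan numbers and of the ternary tree
numbers are products, and both evaluations come from Gauss's continued
fraction. We prove a converse for all algebraic series, and more generally
for quotients of solutions of Fuchsian equations. If the coefficients of the
continued fraction of such a series are rational functions of the index on
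residue classes, then the series is a fractional linear transform of Gauss's
quotient at the argument $1/p(1/x)$, where $p$ is a polynomial. In
particular, the series for $k$-ary trees has such an expansion only for
$k\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

For a power series $Q(x)=\sum_{n\ge0}q_nx^n$ over $\C$, let $H_n(Q)$ be the
Hankel matrix $(q_{i+j})_{0\le i,j<n}$. We put $\det H_0(Q)=1$.

Somos \cite{Somos} obtained three sequences of Hankel determinants from the
equation $x=Y-Y^2=Z-Z^3$. One of them satisfies the Somos-4 recurrence. This
was proved by Xin \cite{Xin} and has been extended in
\cite{CHX,CL,Hone,LWZ}. The other two are products. They belong to the series
$T_k=1+xT_k^k$ counting $k$-ary trees, for $k=2$ and $k=3$. The determinants
of $T_2$ all equal $1$. Those of $T_3$ are $1,2,11,170,\dots$, and were
evaluated in \cite{ERR,GX,Tamm}.

Gessel and Xin \cite{GX} traced the second evaluation to a formula of Gauss
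\cite[\S89]{Wall}. With $F={}_2F_1$ and $\gamma\ne0,-1,-2,\dots$, it reads
\begin{align}\label{e-gauss}
G(\alpha,\beta;\gamma;t):=\frac{F(\alpha,\beta+1;\gamma+1;t)}{F(\alpha,\beta;\gamma;t)}
=\cfrac{1}{1-\cfrac{k_1t}{1-\cfrac{k_2t}{1-\cdots}}},
\end{align}
where
$$k_{2n+1}=\frac{(\alpha+n)(\gamma-\beta+n)}{(\gamma+2n)(\gamma+2n+1)},\qquad
k_{2n+2}=\frac{(\beta+n+1)(\gamma-\alpha+n+1)}{(\gamma+2n+1)(\gamma+2n+2)}.$$
Indeed $T_2=G(\frac12,0;1;4x)$ and $T_3=G(\frac23,\frac13;\frac12;\frac{27}4x)$.
Our aim is to find all the algebraic series that behave in this way.

Call $Q$ \emph{irrational} if $Q\notin\C(x)$. For such $Q$, put $z=1/x$ and
$f_0=xQ(x)$. There is a unique continued fraction expansion
\begin{align}\label{e-cf}
f_j=\frac{a_j}{B_j(z)-f_{j+1}},\qquad j\ge0,
\end{align}
with $a_j\in\C^*$, with $B_j$ monic of positive degree, and with
$f_j=O(1/z)$. It determines the Hankel determinants (see \cite{Han}). They
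are nonzero exactly at the indices $n_j=\deg B_0+\dots+\deg B_{j-1}$, and
$$\det H_{n_{j+1}}(Q)=\pm(a_0a_1\cdots a_j)^{\deg B_j}\det H_{n_j}(Q).$$

A sequence is \emph{quasi-rational} if, for some $d$, it eventually agrees
with a rational function of the index on each residue class modulo $d$. We
say that $Q$ is of \emph{product type} if $\deg B_j$ is bounded, and $a_j$
and all the coefficients of $B_j$ are quasi-rational in $j$.

For instance, let $D_{2n}=\det H_n(Q)$ and $D_{2n+1}=\det H_n((Q-q_0)/x)$,
and suppose that no $D_n$ vanishes. If we put $c_0=0$ and
$c_n=D_{n+2}D_{n-1}/(D_{n+1}D_n)$, then $a_j=c_{2j-1}c_{2j}$ and
$B_j=z-c_{2j}-c_{2j+1}$ for $j\ge1$. So $Q$ is of product type whenever
$D_{n+1}/D_n$ is a hypergeometric term for even $n$ and for odd $n$. Periodic
continued fractions, which go back to Abel and are the output of the method
of Sulanke and Xin \cite{SX} when it closes up, are also of product type.

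Two series are \emph{equivalent} if one is a fractional linear transform of
the other, with coefficients in $\C(x)$. A series is \emph{Fuchsian} if it
satisfies a linear differential equation over $\C(x)$ whose singular points,
including $\infty$, are all regular. Algebraic series are Fuchsian. So is the
generating function of every P-recursive integer sequence of at most
exponential growth, by theorems of the Chudnovskys and Katz (see
\cite{Andre}).

\begin{theorem}\label{t-main}
Let $Q$ be an irrational power series which is a quotient of two Fuchsian
power series. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $Q$ is equivalent to a power series of product type.
\item[(ii)] $Q$ is equivalent to $G(\alpha,\beta;\gamma;1/p(1/x))$ for some
$\alpha,\beta,\gamma$ and some nonconstant polynomial $p$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c-riccati}
A series $Q$ of product type as in Theorem \ref{t-main} satisfies a Riccati
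equation over $\C(x)$. If $Q$ is algebraic, then its Galois group over
$\C(x)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and the stabilizer of $Q$
is cyclic. If $Q$ is transcendental and Fuchsian, then it satisfies an
inhomogeneous linear equation of first order.
\end{cor}

\begin{cor}\label{c-trees}
For $k\ge4$, no irrational power series in $\C(x,T_k)$ is of product type.
This applies to $T_k^r$ for $r\ge1$, and to $\sum_n\binom{kn+r}{n}x^n$ for
$r\ge0$.
\end{cor}

So Somos's first and third evaluations have no analogue for $x=Z-Z^k$ with
$k\ge4$. Two limits of the theorem should be noted. The hypothesis concerns
the whole continued fraction, whereas a formula for $\det H_n(Q)$ alone
controls only the $a_j$. Also, equations with irregular singular points, such
as that of $\sum n!\,x^n$, are not covered.

Many product evaluations are collected by Krattenthaler \cite{Kratt}, but we
know of no earlier classification. The closest results in spirit are those on
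the bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}, where a whole
family of eigenfunctions is assumed to satisfy a differential equation in the
spectral variable. Here we have an equation for one function only. Our tool is
Birkhoff's theory of linear difference equations \cite{Birkhoff}. Deformations
that preserve his connection matrix were studied by Borodin \cite{Borodin} and
Krichever \cite{Krichever}. We show that the differential equations behind $Q$
force the connection data to be independent of $z$, and that this leaves only
the data of Gauss's equation.

\section{Setting up a system of recurrences}

In Sections 2--4 we assume that $Q$ is as in Theorem \ref{t-main} and is of
product type. We write $\Sigma$ for a finite subset of the $z$-plane, which we
enlarge whenever necessary.

Let $\mF$ consist of the germs that are quotients of solutions of Fuchsian
equations in $z$. The germs of $\mF$ at a point form a field, and $\mF$ is
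closed under analytic continuation. We need Schlesinger's density theorem
\cite[Theorem 5.8]{PS} in the following form: \emph{an element of $\mF$ that
is single-valued on $\C\setminus\Sigma$ is rational.}

Put $R_{-1}=1$ and $R_j=f_0f_1\cdots f_j$. By \eqref{e-cf} we have
$R_{j+1}=B_jR_j-a_jR_{j-1}$. Let $d$ be a common modulus for the
quasi-rational sequences. Then the vector $(R_{dn},R_{dn-1})^T$ satisfies a
system
\begin{align}\label{e-sys}
u(\nu+1)=A(\nu)u(\nu)
\end{align}
at all integers $\nu=n\ge n_*$, for some $n_*\ge1$. The entries of the
$2\times2$ matrix $A$ lie in $\C(\nu)[z]$, and $\det A$ does not depend on
$z$. We may assume that $A(n)$ is finite and invertible for $n\ge n_*$. The
\emph{slope} of a solution $u$ is $u_1(n_*)/u_2(n_*)$. The solution above has
slope $\varphi=f_{dn_*}$, which lies in $\mF$ and is equivalent to $Q$.

The entry $A_{21}$ is monic in $z$, so the matrix
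$C=\left(\begin{smallmatrix}A_{21}&A_{22}\\0&1\end{smallmatrix}\right)$ is
invertible over $\C(\nu,z)$. It takes $u(\nu)$ to
$(u_2(\nu+1),u_2(\nu))^T$, and
$$C(\nu+1)A(\nu)C(\nu)^{-1}=\begin{pmatrix}T&-U\\1&0\end{pmatrix},\qquad
U=\frac{A_{21}(\nu+1)}{A_{21}(\nu)}\det A(\nu).$$

\begin{lemma}\label{l-limit}
After dividing $A$ by a scalar $c\nu^k$, we have $U\to1$ and $T\to\Delta(z)$
as $\nu\to\infty$, where $\Delta$ is a nonconstant polynomial. Let
$$O=\{z\notin\Sigma:\Delta(z)\notin[-2,2]\}.$$
Then $\varphi$ continues to $O$ as the slope of the exponentially decaying
solution of \eqref{e-sys}.
\end{lemma}

\begin{proof}
Let $k=\max(\deg_\nu T,\frac12\deg_\nu U)$, and let $T_\infty$ and $U_\infty$
be the limits of $T/\nu^k$ and $U/\nu^{2k}$. Here $T_\infty$ is a rational
function of $z$, $U_\infty$ is a constant, and they are not both zero. Off
$\Sigma$ the convergence is locally uniform. Let $\Lambda'\le\Lambda$ be the
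moduli of the roots of $\lambda^2-T_\infty\lambda+U_\infty$. Define the
\emph{growth} of a solution to be $\limsup(\|u(n)\|/n!^k)^{1/n}$.

We recall the theorems of Poincar\'e and Perron \cite[\S8.2]{Elaydi}. Every
nonzero solution has growth $\Lambda$ or $\Lambda'$, and both occur. The upper
bound $\Lambda$ is locally uniform in $z$. Where $\Lambda'<\Lambda$, the
solutions of growth $\Lambda'$ span a line, called the recessive line. It is a
locally uniform limit of backward iterates, so it is holomorphic in $z$.

Let $f_0$ be holomorphic for $|z|\ge\rho$. We have $R_j=P_jf_0-\widetilde P_j$
with polynomials $P_j$ and $\widetilde P_j$ that satisfy the same recurrence
as $R_j$. Also $R_j=O(z^{-j-1})$. So Cauchy's estimates and the maximum
principle give, for $|z|\ge2\rho$,
$$|R_j(z)|\le \text{const}\cdot(\rho/|z|)^j\max_{|\zeta|=|z|}|P_j(\zeta)|.$$
On large circles the ratio of $\max\Lambda$ to $\min\Lambda$ is bounded.
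Therefore $(R_{dn},R_{dn-1})^T$ has growth $O(|z|^{-d})\Lambda(z)$. It follows
that $\Lambda'/\Lambda\to0$ as $z\to\infty$, and that $\varphi$ is the
recessive slope for large $z$.

If $U_\infty=0$, then $\Lambda'<\Lambda$ on all of $\C\setminus\Sigma$. Then
$\varphi$ is single-valued and hence rational, a contradiction. So
$U_\infty\ne0$ and $T_\infty$ has a pole at $\infty$. In particular $k$ is an
integer. A solution with constant initial value is polynomial in $z$, so the
maximum principle bounds its growth near each point of $\Sigma$. Hence
$\Lambda$ is bounded there, and $T_\infty$ has no finite pole. Now divide $A$
by $U_\infty^{1/2}\nu^k$. The set $O$ is connected because $\Delta$ is a
polynomial, and $\Lambda'<1<\Lambda$ on it. This gives the last claim.
\end{proof}

From now on $A$ is normalized as in the lemma, and $\Sigma$ contains the roots
of $\Delta^2=4$. We call $\Delta^{-1}([-2,2])$ the \emph{cut}.

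\section{Solving the system in half-planes}

We now let $\nu$ be complex and put $w=e^{2\pi i\nu}$. For a rational function
of $w$, we write $\ord$ for the order of vanishing at $0$ and $\deg$ for the
order of the pole at $\infty$. We use the following remark repeatedly.

\smallskip
\noindent(P) \emph{Let $h(\nu)$ be meromorphic with period $1$. Suppose that
$|h|\le|\nu|^{M}|w|^{\eta}$ in a period strip as $|\Im\nu|\to\infty$, for some
real $M$ and $\eta$. Then $h$ is a rational function of $w$, with
$\ord h\ge\eta\ge\deg h$.}
\smallskip

Let $z\notin\Sigma$, and let $\lambda=e^\ell$ be a root of
$\lambda+1/\lambda=\Delta(z)$. The companion matrix above has an expansion in
$1/\nu$, and its limit has the distinct eigenvalues $\lambda^{\pm1}$. We
diagonalize the first two terms of the expansion. This gives a matrix
$V(\nu)$ and numbers $\sigma,\sigma'$, all rational in $z$ and $\lambda$, such
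that
$$V(\nu+1)^{-1}A(\nu)V(\nu)=
\operatorname{diag}\big(\lambda(1+\sigma/\nu),\ \lambda^{-1}(1+\sigma'/\nu)\big)+O(\nu^{-2}).$$
The matrix $V$ is rational in $\nu$, and its second row is $(1,1)+O(1/\nu)$.
Replacing $\lambda$ by $1/\lambda$ exchanges its columns and exchanges
$\sigma$ with $\sigma'$. Let $\mD$ be $\C^*$ with the real points of modulus
at least $1$ removed, and let $e_1=(1,0)^T$.

The next lemma is essentially Birkhoff's. We include a proof because we need
the dependence on $z$.

\begin{lemma}\label{l-birkhoff}
If $\lambda\in\mD$, then \eqref{e-sys} has a unique solution that is
holomorphic in a right half-plane and has there the form
$$u_\ell=e^{\ell\nu}\nu^\sigma V(\nu)\big(e_1+O(1/\nu)\big).$$
If $1/\lambda\in\mD$, then it has a unique solution that is holomorphic in a
left half-plane and has there the form
$$\hat u_\ell=e^{\ell\nu}(-\nu)^\sigma V(\nu)\big(e_1+O(1/\nu)\big).$$
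Both are holomorphic in $z$, and the estimates are locally uniform.
\end{lemma}

\begin{proof}
The second claim follows from the first by $\nu\mapsto-\nu$. Write the last
factor of $u_\ell$ as $e_1+\psi$, and put $\mu=\lambda^{-2}\notin[0,1]$. The
system becomes
\begin{align*}
\psi_1(\nu+1)-\psi_1(\nu)&=O(\nu^{-2})(e_1+\psi),\\
\psi_2(\nu+1)-\mu\psi_2(\nu)&=O(\nu^{-1})\psi_2+O(\nu^{-2})(e_1+\psi).
\end{align*}
Let $\mH$ be the Banach space of holomorphic functions on $\Re\nu>R$ with norm
$\sup|\nu\psi(\nu)|$. If $g=O(\nu^{-2})$, then $-\sum_{j\ge0}g(\nu+j)$ is the
only solution in $\mH$ of $\psi(\nu+1)-\psi(\nu)=g(\nu)$. Its norm is at most
a constant times $\sup|\nu^2g|$.

The operator $\psi\mapsto\psi(\nu+1)-\mu\psi(\nu)$ is invertible on $\mH$. For
$|\mu|>1$ it is clearly injective, and its inverse takes $g$ to
$-\sum_{j\ge0}\mu^{-j-1}g(\nu+j)$. For $\mu\notin[0,\infty)$ it is injective
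by (P), applied to $\mu^{-\nu}\psi$ with a nonintegral $\eta$. In this case
the residue theorem shows that
$$\psi(\nu)=\int_{-\infty}^{\infty}g(\nu-\tfrac12+is)\,
\frac{(-\mu)^{-1/2-is}}{2\cosh\pi s}\,ds$$
solves the equation for $\Re\nu>R+\frac12$, and the equation itself extends
$\psi$ to $\Re\nu>R$. In both cases the norm of the inverse is bounded
independently of $R\ge1$, locally uniformly in $\mu$.

So $\psi$ is a fixed point of an affine map of $\mH^2$ whose linear part has
norm $O(1/R)$. This map is holomorphic in $z$, and it is a contraction for
large $R$.
\end{proof}

Let $S$ be the finite set of poles of $A$ and zeros of $\det A$ in the
$\nu$-plane. It does not depend on $z$. By \eqref{e-sys}, the solutions of
Lemma \ref{l-birkhoff} extend meromorphically to all $\nu$, and are finite and
nonzero outside $S+\Z$. Their asymptotic forms persist in every vertical strip
as $|\Im\nu|\to\infty$.

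Write $[u,v]=\det(u,v)$. For two solutions this determinant satisfies
$W(\nu+1)=\det A(\nu)W(\nu)$. Since $\det A\to1$, this equation has solutions
$W$ and $\widehat W$ that are quotients of Gamma functions and are holomorphic
and free of zeros in a right and a left half-plane, respectively. In vertical
strips both are bounded above and below by powers of $|\nu|$ as
$|\Im\nu|\to\infty$.

We work on the universal cover of $O$, with a branch of $\ell$ for which
$\Re\ell<0$. Put
$$u=u_\ell,\qquad \hat u=\hat u_{-\ell},\qquad E=[u,\hat u]/W.$$
The slope of $u$ is $\varphi$. By (P), $E$ is a rational function of $w$ which
is finite and nonzero at $0$ and $\infty$. It does not depend on the branch of
$\ell$. Its poles lie in $e^{2\pi iS}$, and their orders are bounded
independently of $z$.

For $m\in\Z$, \emph{sector $m$} is the set where $m-1<-\Im\ell/\pi<m$, and
\emph{ray $m$} is the set where $-\Im\ell/\pi=m$. An \emph{exponential
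polynomial} is a sequence $\sum_i p_i(m)\omega_i^m$ on $\Z$, with distinct
$\omega_i\in\C^*$ and nonzero polynomials $p_i$. The $\omega_i$ are its
\emph{roots}. A \emph{scalar} is a nonzero factor that may depend on $z$ but
not on $\nu$.

\begin{lemma}\label{l-fan}
For each $m\in\Z$ there is a unique rational function $r_m(w)$, with
$\ord r_m\ge m$ and $\deg r_m\le m-1$, such that
$$v_m=\frac{W}{[u,\hat u]}\,\hat u+r_mu$$
is holomorphic in a right half-plane. It is holomorphic in $z$, and has the
following properties.
\begin{enumerate}
\item[(a)] We have $r_{m+1}=r_m+s_mw^m$, where $s_m$ is an exponential
polynomial in $m$ whose roots are the reciprocals of the poles of $r_0$ in
$\C^*$.
\item[(b)] In sector $m$, the solution $v_m$ is a scalar multiple of
$u_{-\ell}$.
\item[(c)] Replacing $\ell$ by $\ell-2\pi i$ replaces $u,v_m,s_m$ by
$w^{-1}u,\ wv_{m-2},\ s_{m-2}$.
\end{enumerate}
Likewise there is a unique $\hat r_m(w)$, with $\ord\hat r_m\ge1-m$ and
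$\deg\hat r_m\le-m$, such that
$\hat v_m=(\widehat W/[\hat u,u])u+\hat r_m\hat u$ is holomorphic in a left
half-plane. The difference $\hat r_{m+1}-\hat r_m$ is a constant times
$w^{-m}$, and in sector $m$ the solution $\hat v_m$ is a scalar multiple of
$\hat u_\ell$.
\end{lemma}

\begin{proof}
We work in a right half-plane where $u_2$ has no zeros. There we can write
$\hat u/E=X+\xi u$, where $X=(-W/u_2,0)^T$ is holomorphic and $\xi$ is
meromorphic. Substituting in \eqref{e-sys} shows that $\xi(\nu+1)-\xi(\nu)$ is
holomorphic. So $\xi$ has well-defined principal parts in the variable $w$, at
finitely many points of $\C^*$. The solution $v_m$ is holomorphic exactly when
$r_m$ cancels them. This is done by
$$r_m(w)=-\sum\operatorname{Res}_{w'}\ \xi\cdot\Big(\frac{w}{w'}\Big)^m\frac{dw'}{w-w'},$$
summed over the poles of $\xi$, and this function has the required order and
degree. Two choices of $r_m$ differ by a Laurent polynomial of order at least
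$m$ and degree at most $m-1$, which is zero.

Writing the residues as contour integrals shows that $r_m$ is holomorphic in
$z$. The formula also gives (a), with
$s_m=-\sum\operatorname{Res}\xi\,w^{-m-1}dw$. Part (c) follows from
uniqueness.

In sector $m$ the number $\lambda$ is not real, so $u_{-\ell}$ exists. By (P),
$[u,u_{-\ell}]=cW$ for a scalar $c$. Therefore
$$\frac{u_{-\ell}}{c}=\frac{W}{[u,\hat u]}\,\hat u+ru,\qquad
r=\frac{[u_{-\ell},\hat u]}{c\,[u,\hat u]}.$$
In a vertical strip, $|e^{-2\ell\nu}|$ is comparable to $|w|^{-\Im\ell/\pi}$.
So (P) gives $\ord r\ge m$ and $\deg r\le m-1$. Hence $r=r_m$, which is (b).
The left half-plane is treated in the same way.
\end{proof}

Note that $[u,v_m]=W$. Part (a) also gives the expansions
\begin{align}\label{e-expand}
r_m=-\sum_{j\ge m}s_jw^j\quad\text{at }0,\qquad\qquad
r_m=\sum_{j<m}s_jw^j\quad\text{at }\infty.
\end{align}

We shall often \emph{cross the cut}, by which we mean the following. A point
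of sector $m$ can be joined to a point with $|\lambda|>1$ by a path in
$\C\setminus\Sigma$ on which $\lambda$ is never real; just lift a suitable
path from the $\lambda$-plane. All four solutions $u_{\pm\ell}$ and
$\hat u_{\pm\ell}$ are holomorphic along the path. Its endpoint lies in $O$
again, has the logarithm $-\ell$, and is in sector $1-m$. Thus, up to scalars,
$v_m$ and $\hat v_m$ become the $u$ and $\hat u$ of the other side, and $u$
becomes its $v_{1-m}$. Going round $z=\infty$ reaches every sector. So
\emph{for every $m$, the slope $\varphi_m$ of $v_m$ is an analytic
continuation of $\varphi$.}

\section{Determining the jumps}

The differential equations behind $Q$ enter through the following lemma.

\begin{lemma}\label{l-rigid}
Up to a scalar, $E$ is a rational function $E_0(w)$ that does not depend on
$z$.
\end{lemma}

\begin{proof}
Let $z$ vary in a small disc far from the origin, and let $N=\deg\Delta$. A
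positive turn around a large circle changes $\ell$ to $\ell-2\pi iN$. By Lemma
\ref{l-fan}(c), it takes $\varphi_m$ to $\varphi_{m-2N}$.

Now $\varphi$ is a quotient of two solutions of one linear differential
equation over $\C(z)$. Hence so is each $\varphi_m$, say $\varphi_m=g_m/h_m$.
We choose $g_m$ and $h_m$ for $0\le m<2N$, and define the others by applying
the monodromy operator of the circle. This operator acts on a
finite-dimensional space. So $g_m(z)$ and $h_m(z)$ are exponential polynomials
in $m$, with roots in a finite set that does not depend on $z$. Let $\Gamma$
be the countable subgroup of $\C^*$ generated by this set.

Evaluate all solutions at $\nu=n_*$. Since $[u,v_m]=W$, we have
$\varphi_m-\varphi=-W/(u_2v_{m,2})$, that is,
\begin{align}\label{e-unit}
v_{m,2}\cdot(g_m-\varphi h_m)=-(W/u_2)\,h_m.
\end{align}
For all but countably many $z$, we have $u_2\ne0$, and the second factor on
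the left is nonzero for every $m$. Fix such a $z$. Since
$v_{m+1,2}-v_{m,2}=s_mu_2$, the sequence $v_{m,2}$ is an exponential
polynomial, and every root of $s_m$ is one of its roots.

Split $v_{m,2}$ according to the cosets of $\Gamma$ that contain its roots. By
\eqref{e-unit}, the part belonging to a nontrivial coset is annihilated by the
nowhere vanishing sequence $g_m-\varphi h_m$. So this part is zero, and all
roots of $s_m$ lie in $\Gamma$. By Lemma \ref{l-fan}(a), so do the poles of
$r_0$ in $\C^*$.

At a zero of $E$ outside $e^{2\pi iS}$, the solution $\hat u/E$ has a pole,
and therefore $r_0$ has one too. Thus, for all but countably many $z$, the
zeros of $E$ lie in the countable set $\Gamma\cup e^{2\pi iS}$. Since $E$ is
holomorphic in $z$, its zeros do not move. Neither do its poles. This proves
the claim on an open set, and it follows on $O$ by continuation.
\end{proof}

We apply the lemma on the other side of the cut as well. It shows that in
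sector $m$ the function $[v_m,\hat v_m]/W$ is a scalar multiple of $E_0$. So
$b=[v_m,\hat v_m]/[u,\hat u]$ does not depend on $w$. By continuation this
holds for all $z$ and $m$. On the other hand, the definitions give
$$b=r_m\hat r_m+\frac{\widehat W}{WE^2}.$$
The first term vanishes at $w=0$. By (P), the second is finite and nonzero
there. So $b$ is a scalar that does not depend on $m$. Put
$r_m^*=\hat r_m/b$ and $\Psi=\widehat W/(WE_0^2)$. We obtain
\begin{align}\label{e-K}
r_m\,r_m^*=K(w),\qquad\text{where}\quad K(w)=1-\frac{\Psi(w)}{\Psi(0)}.
\end{align}
The point is that $K$ depends neither on $m$ nor on $z$. We also have
$r^*_{m+1}=r^*_m+s^*_mw^{-m}$ for some $s_m^*$ independent of $w$.

The function $r_m$ is the coefficient of $u$ when $v_m$ is written in the
basis $u,\hat u$. Similarly $r_m^*=[u,\hat v_m]/[v_m,\hat v_m]$ is the
coefficient of $v_m$ when $u$ is written in the basis $v_m,\hat v_m$.
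Therefore \emph{$r_m^*$ becomes the function $r_{1-m}$ of the other side when
we cross the cut from sector $m$}, provided that we normalize the $u$ and
$v_{1-m}$ of that side to be $v_m$ and $u$.

We can now solve \eqref{e-K}. Call the index $m$, and also ray $m$,
\emph{active} if $s_m\ne0$.

\begin{lemma}\label{l-jumps}
Suppose $K\ne0$. There are an integer $e\ge1$ and nonzero constants
$C_0,\tau,\tau'$, independent of $z$, with the following properties. The
active indices form a progression of step $e$. Along it the ratio
$s_{m+e}/s_m$, which we call the \emph{type} of $m$, equals $\tau$ and $\tau'$
alternately. If $m$ has type $\tau$ and $m<i\le m+e$, then
\begin{align}\label{e-r}
r_i=-s_{m+e}\,w^{m+e}\,\frac{1+\tau'w^e}{1-\tau\tau'w^{2e}},\qquad
r_i^*=-\frac{C_0}{s_{m+e}}\,w^{-m}\,\frac{1+\tau w^e}{1-\tau\tau'w^{2e}}.
\end{align}
The same holds with $\tau$ and $\tau'$ exchanged.
\end{lemma}

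\begin{proof}
Fix $z$. Since $r_m\ne0$, the bounds on its order and degree show that it is
not a Laurent polynomial. So by \eqref{e-expand} the active indices are
unbounded in both directions. From $r_{m+1}r^*_{m+1}=r_mr_m^*$ we get
$$s_mw^mr^*_{m+1}=-s_m^*w^{-m}r_m,\qquad s_mw^mr^*_m=-s_m^*w^{-m}r_{m+1}.$$
In particular $s_m^*\ne0$ exactly when $m$ is active.

Let $m$ and $m+e$ be consecutive active indices. Then $r^*_{m+1}=r^*_{m+e}$.
The first identity at $m$ and the second at $m+e$ therefore give
$r_{m+e+1}=\kappa w^{2e}r_m$ for some $\kappa\ne0$. But we also have
$r_{m+e+1}=r_m+s_mw^m+s_{m+e}w^{m+e}$. Hence
$$r_m=-\frac{s_mw^m+s_{m+e}w^{m+e}}{1-\kappa w^{2e}}.$$
Comparing with both expansions \eqref{e-expand}, we see that the active
indices are $m+e\Z$ and that $s_{j+2e}=\kappa s_j$ for all $j$. Put
$\tau=s_{m+e}/s_m$ and $\tau'=\kappa/\tau$. Then $r_i=r_{m+1}$ is as in
\eqref{e-r}. So is $r_i^*=r_{m+1}^*$, for some $C_0$, because it is a multiple
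of $w^{-2m}r_m$. Consequently
$$K=C_0w^e\,\frac{(1+\tau w^e)(1+\tau'w^e)}{(1-\tau\tau'w^{2e})^2}.$$
If $\tau\ne\tau'$ this fraction is in lowest terms, and if $\tau=\tau'$ it
equals $C_0w^e/(1-\tau w^e)^2$. In both cases $K$ determines $e$, $C_0$ and
the pair $\{\tau,\tau'\}$. So these do not depend on $z$.
\end{proof}

Since each $s_m$ is continuous in $z$, the active indices and their types do
not depend on the point of the universal cover of $O$ either.

\section{Recovering Gauss's continued fraction}

We need one fact about the hypergeometric equation.

\begin{lemma}\label{l-gauss}
Let $M_0,M_1\in GL_2(\C)$, and let $v$ be an eigenvector of $M_0$ but not of
$M_1$. After rescaling $M_0$ and $M_1$, the triple $(M_0,M_1,v)$ is isomorphic
to the one formed by the monodromies about $0$ and $1$ of a hypergeometric
equation and its solution $F=F(\alpha,\beta;\gamma;t)$. Moreover, $F'/F$ is
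equivalent to $G(\alpha,\beta;\gamma;t)$.
\end{lemma}

\begin{proof}
Rescale so that $M_0v=v$ and $M_1$ has the eigenvalue $1$. In the basis $v$,
$(M_1-1)v$ we have
$$M_0=\begin{pmatrix}1&y\\0&\delta_0\end{pmatrix},\qquad
M_1=\begin{pmatrix}1&0\\1&\delta_1\end{pmatrix},\qquad
\operatorname{tr}M_0M_1=1+y+\delta_0\delta_1.$$
So such a triple is determined by $\det M_0$ and the eigenvalues of $M_0M_1$.
Choose $\alpha,\beta,\gamma$ so that these are $e^{-2\pi i\gamma}$ and
$e^{-2\pi i\alpha},e^{-2\pi i\beta}$, as they are for the hypergeometric
equation. By adding integers, we make the real parts of $\alpha$, $\beta$,
$\gamma-\alpha$ and $\gamma-\beta$ positive. Then \eqref{e-gauss} does not
terminate, so $G$ is irrational. The contiguous relation
$$\beta(\gamma-\alpha)\,G=\gamma\big(\beta-(1-t)F'/F\big)$$
shows that $F'/F$ is equivalent to $G$, and so is irrational too. Hence $F$ is
not an eigenvector of the monodromy about $1$. The hypergeometric triple is
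therefore of the above form, with the same invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Assume (ii). Since $Q$ is irrational, no $k_n$ vanishes. Contracting
\eqref{e-gauss} gives
$$\frac1p\,G\Big(\alpha,\beta;\gamma;\frac1p\Big)=
\cfrac{1}{p-k_1-\cfrac{k_1k_2}{p-k_2-k_3-\cfrac{k_3k_4}{p-k_4-k_5-\cdots}}}$$
with $p=p(z)$. Making the denominators monic, we see that $z$ times this
series is of product type. So (i) holds.

Now assume (i). Equivalence preserves the hypotheses on $Q$, so we may assume
that $Q$ is of product type and use Sections 2--4.

Suppose first that $K=0$. By \eqref{e-K}, either $r_m$ or $r_m^*$ vanishes
identically. In the second case we cross the cut. In both cases
\eqref{e-expand} shows that all $s_j$ vanish. Then $\varphi_m=\varphi_0$ for
all $m$, so $\varphi_0$ is single-valued on $O$. Crossing the cut exchanges
$\varphi$ and $\varphi_0$. Hence $\varphi+\varphi_0$ and
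$(\varphi-\varphi_0)/(\lambda-1/\lambda)$ are single-valued, and so rational.
Thus $\varphi$ is equivalent to $\sqrt{\Delta^2-4}$, and therefore to
$$G(\tfrac12,0;1;t)=\frac{2}{1+\sqrt{1-t}}\qquad\text{at}\quad t=\frac{4}{\Delta+2}.$$

Suppose from now on that $K\ne0$. We first find the polynomial $p$. Let $m$ be
an active index of type $\tau$, and put
$$\theta=\frac{\ell+i\pi m}{e}\quad\text{if }\tau\ne\tau',\qquad\qquad
\theta=\frac{2(\ell+i\pi m)}{e}\quad\text{if }\tau=\tau'.$$
Another choice of $m$ changes $\theta$ by a multiple of $2\pi i$. By Lemma
\ref{l-fan}(c), so does another choice of $\ell$. When we cross the cut,
$\ell$ becomes $-\ell$ and $r_i^*$ becomes $r_{1-i}$. Expanding $r_i^*$ in
\eqref{e-r} and using \eqref{e-expand}, we see that $j$ is active of a given
type exactly when $-j$ is active of that type on the other side. So $\theta$
becomes $-\theta$.

It follows that $\Theta(z)=\cosh\theta$ is single-valued and holomorphic on
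$\C\setminus\Sigma$. It is bounded near $\Sigma$, and it is unbounded with
polynomial growth at $\infty$. So $\Theta$ is a nonconstant polynomial. We add
its critical points and the roots of $\Theta^2=1$ to $\Sigma$.

Next we attach three solutions to each $z\notin\Sigma$ at which $\Theta(z)$ is
not real. Such a point lies in $O$. Choose the index $m$ of type $\tau$ for
which $|\Im\theta|<\pi$. The \emph{frame} at $z$ is
$$(u,v_{m+1},v_m)\quad\text{if }\Im\Theta>0,\qquad\qquad
(u,v_m,v_{m+1})\quad\text{if }\Im\Theta<0,$$
evaluated at $\nu=n_*$, where $w=1$. The first case is that of
$-\pi<\Im\theta<0$. In both cases the second vector is the $v_i$ of the sector
containing $z$, or of an adjacent sector if $z$ lies on an inactive ray. The
three slopes are distinct, since $v_{m+1}=v_m+s_mu$ with $s_m\ne0$. They lie
in $\mF$, being continuations of $\varphi$. Let $M(z)$ be the M\"obius map
that takes $\infty,1,0$ to these slopes.

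We continue a frame from $\Im\Theta>0$ across the preimage of the real line,
and compare it with the frame on the other side. There are three cases.

\begin{enumerate}
\item Across $\Theta>1$, the last two vectors are exchanged.
\item Across $\Theta<-1$, the index $m$ becomes $m+2e$ if $\tau\ne\tau'$. The
new frame is then
$$\big(u,\ \ v_m+(1+\tau)s_mu,\ \ v_m+(1+\tau+\tau\tau')s_mu\big).$$
If $\tau=\tau'$, the index becomes $m+e$, and the new frame is
$$\big(u,\ \ v_m+s_mu,\ \ v_m+(1+\tau)s_mu\big).$$
\item Across $-1<\Theta<1$, we cross the cut. Put $v=v_{m+1}$, so that the old
frame is $(u,v,v-s_mu)$. On the other side the index is $-m$, and by
\eqref{e-r} and \eqref{e-expand} its coefficient $s_{-m}$ equals
$C_0/s_{m+e}=C_0/(\tau s_m)$. Up to scalars, the new frame is therefore
$$\big(v,\ \ u,\ \ s_mu+(C_0/\tau)v\big).$$
\end{enumerate}

In each case, the lines of both frames have constant coordinates in the basis
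$s_mu,\ v_m$. So $M(z)$ jumps by right multiplication with a constant M\"obius
map, which depends only on the interval that $\Theta$ crosses.

Use these three maps to glue the trivial $\mathbb{P}^1$-bundles over the two
half-planes of the $\Theta$-line. In the coordinate $t=2/(1-\Theta)$, this
gives a projective local system on $\C\setminus\{0,1\}$. The point $\infty$ of
the fibre is fixed in cases (1) and (2), and is moved in case (3). So it is
fixed by the monodromy about $t=0$, but not by the monodromy about $t=1$.

By Lemma \ref{l-gauss}, this local system is the projectivized solution space
of a hypergeometric equation, and the point $\infty$ corresponds to $F$. On
each half-plane, let $L(t)$ be the M\"obius map that takes a point of the
fibre to the logarithmic derivative of the corresponding solution. Then
$L(t(z))$ has the same jumps as $M(z)$. Hence $M(z)L(t(z))^{-1}$ is
single-valued. The ratios of its entries lie in $\mF$, so they are rational.
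This map takes $(F'/F)(t(z))$ to $\varphi$. Therefore $Q$ is equivalent to
$G(\alpha,\beta;\gamma;1/p(z))$ with $p=(1-\Theta)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-riccati}]
Gauss's quotient satisfies a Riccati equation. This property is preserved by
rational substitution and by equivalence. So $Q'=\rho_0+\rho_1Q+\rho_2Q^2$
with $\rho_i\in\C(x)$.

Suppose that $Q$ is algebraic. The claim is trivial in degree $2$, so let the
degree be at least $3$. All conjugates of $Q$ solve the same Riccati equation,
so the cross ratio of any four is constant. Taking cross ratios with three
fixed conjugates identifies the conjugates with points of $\mathbb{P}^1(\C)$.
The Galois group preserves cross ratios, so it acts faithfully by M\"obius
maps. The finite subgroups of $PGL_2(\C)$ are the ones listed, and their point
stabilizers are cyclic.

Suppose that $Q$ is transcendental and $\rho_2\ne0$. Then the $n$th derivative
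of $Q$ is a polynomial in $Q$ of degree exactly $n+1$. So the derivatives are
linearly independent over $\C(x)$, and $Q$ is not Fuchsian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-trees}]
The covering $x=(T-1)/T^k$ has degree $k$. Its local monodromies are a
$k$-cycle, a $(k-1)$-cycle and a transposition, so its Galois group is $S_k$.
The stabilizer $S_{k-1}$ is a maximal subgroup. It is therefore the stabilizer
of every irrational element of $\C(x,T_k)$. For $k\ge4$ it is not cyclic, and
Corollary \ref{c-riccati} applies.

It remains to check that the two series are irrational. The series $T_k^r$ is,
because the extension is not cyclic. The other equals
$T_k^{r+1}/(k-(k-1)T_k)$. It has a simple pole at the ramification point
$T=k/(k-1)$, so it is not a rational function of $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, \emph{G-functions and Geometry}, Aspects of
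Mathematics E13, Vieweg, Braunschweig, 1989.

\bibitem{Birkhoff} G.~D.~Birkhoff, General theory of linear difference
equations, \emph{Trans. Amer. Math. Soc.} \textbf{12} (1911), 243--284.

\bibitem{Borodin} A.~Borodin, Isomonodromy transformations of linear systems
of difference equations, \emph{Ann. of Math.} \textbf{160} (2004), 1141--1182.

\bibitem{CHX} X.-K.~Chang, X.-B.~Hu, and G.~Xin, Hankel determinant solutions
to several discrete integrable systems and the Laurent property, \emph{SIAM J.
Discrete Math.} \textbf{29} (2015), 667--682.

\bibitem{CL} X.-K.~Chang and J.~Liu, Hankel determinants from quadratic
orthogonal pairs for hyperelliptic functions and their applications,
arXiv:2603.11670.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Differential equations in
the spectral parameter, \emph{Comm. Math. Phys.} \textbf{103} (1986),
177--240.

\bibitem{ERR} \"O.~E\u{g}ecio\u{g}lu, T.~Redmond, and C.~Ryavec, From a
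polynomial Riemann hypothesis to alternating sign matrices, \emph{Electron. J.
Combin.} \textbf{8} (2001), R36.

\bibitem{Elaydi} S.~Elaydi, \emph{An Introduction to Difference Equations},
3rd ed., Springer, New York, 2005.

\bibitem{GX} I.~M.~Gessel and G.~Xin, The generating function of ternary trees
and continued fractions, \emph{Electron. J. Combin.} \textbf{13} (2006), R53.

\bibitem{Han} G.-N.~Han, Hankel continued fraction and its applications,
\emph{Adv. Math.} \textbf{303} (2016), 295--321.

\bibitem{Hone} A.~N.~W.~Hone, Continued fractions and Hankel determinants from
hyperelliptic curves, \emph{Comm. Pure Appl. Math.} \textbf{74} (2021),
2310--2347.

\bibitem{Kratt} C.~Krattenthaler, Advanced determinant calculus: a complement,
\emph{Linear Algebra Appl.} \textbf{411} (2005), 68--166.

\bibitem{Krichever} I.~M.~Krichever, Analytic theory of difference equations
with rational and elliptic coefficients and the Riemann--Hilbert problem,
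\emph{Russian Math. Surveys} \textbf{59} (2004), 1117--1154.

\bibitem{LWZ} F.~Liu, Y.~Wang, and Z.~Zhang, Hankel transform and
$(\alpha,\beta)$ Somos-4 sequences, arXiv:2608.08703.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, Berlin, 2003.

\bibitem{Somos} M.~Somos, Number walls in combinatorics, online note, 2000.

\bibitem{SX} R.~A.~Sulanke and G.~Xin, Hankel determinants for some common
lattice paths, \emph{Adv. in Appl. Math.} \textbf{40} (2008), 149--167.

\bibitem{Tamm} U.~Tamm, Some aspects of Hankel matrices in coding theory and
combinatorics, \emph{Electron. J. Combin.} \textbf{8} (2001), A1.

\bibitem{Wall} H.~S.~Wall, \emph{Analytic Theory of Continued Fractions}, Van
Nostrand, New York, 1948.

\bibitem{Xin} G.~Xin, Proof of the Somos-4 Hankel determinants conjecture,
\emph{Adv. in Appl. Math.} \textbf{42} (2009), 152--156.

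\end{thebibliography}

\end{document}
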